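\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{When Does Banning the Box Harm No One?\\ General Tests, General Costs, and Partial Bans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patty and Penn showed that hiding an applicant's group from an employer can help both sides of the labor market, hurt both, or help either at the other's expense. Their model has two groups, two costs of qualification, and three test results. We remove all three restrictions. For each of the four effects, we give a necessary and sufficient condition on the test for that effect to arise in some market. In particular, a ban can benefit the employer and some workers while harming no one if and only if the test has unfavorable results that are inconclusive, or favorable results of different strengths. We then determine, for every market, whether the box is Pareto dominated by a full ban and whether it is dominated by a partial one. With continuous costs and a smooth test, no ban is a Pareto improvement, although both sides can still gain on average.
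\end{abstract}

\section{Introduction}

``Ban the Box'' (BTB) laws keep employers from asking about an applicant's criminal record. An employer who cannot ask must guess, and there is evidence that the guessing hurts some applicants who have no record \citep{AS18,DH20}. It is therefore natural to see a ban as a transfer from some workers, and from employers, to other workers.

\citet{PP23}, hereafter PP, showed that this view is incomplete once workers choose whether to become qualified. A ban changes the hiring standard that workers expect, and so changes their investments. PP find that any combination of gains and losses for workers and the employer can result. Most strikingly, a ban can Pareto dominate the box.

PP obtain these conclusions for a test that either reveals qualification or returns a single garbled result. There are two groups and two cost levels, and the policy is all or nothing. In this article the test, the cost distributions, and the number of groups are arbitrary, and a ban may be partial. Our conditions are necessary as well as sufficient.

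\subsection{Tests, Costs, and Disclosure}

Our principal findings are the following.
\begin{enumerate}
\item We identify exactly the markets in which BTB harms no one (Proposition \ref{P:market}).
\item We identify exactly the tests under which each of PP's four welfare effects can occur (Proposition \ref{P:tests}). This is our main result. Pareto dominance is possible under every test outside one small family.
\item A partial ban can improve on the box without harming any individual if and only if some pair of groups satisfies one of two conditions (Proposition \ref{P:pairs}). These generalize PP's two dominance results, and neither needs PP's hypothesis that the population has high potential. We also give exact criteria when welfare is averaged within groups or over all workers (Proposition \ref{P:chains}).
\item With continuous costs and a smooth test, no full or partial ban is a Pareto improvement, even if workers do not know what is disclosed about them (Proposition \ref{P:smooth}). Dominance on average, by contrast, is robust (Proposition \ref{P:robust}).
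\end{enumerate}

\subsection{Related Models}

The theory of statistical discrimination begins with \citet{Ph72} and \citet{Ar73}, and \citet{On25} surveys recent work. Our single-group game is that of \citet{CL93} without their regularity assumptions. The description of equilibrium by two best-response curves and the Pareto ranking of equilibria are theirs. The comparison of best equilibria with and without the box is PP's, as is the interpretation of a ban as a commitment device.\footnote{References to PP's numbered results follow the August 2022 arXiv version. The statement of their Proposition 2 there interchanges the two players' preferences. We follow its proof, in which the employer gains from BTB and workers lose.}

That ignorance can strengthen an agent's incentives is also the theme of \citet{Cr95}, \citet{TY11}, and \citet{Dr19}. \citet{Ju20}, \citet{Pe25}, and \citet{PP25} study classification with endogenous behavior when the decision-maker can commit to a rule. Our employer cannot.

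A partial ban is a segmentation in the sense of \citet{BBM15}; see also \citet{KG11} and \citet{DS24}. Small two-type segments are used to construct Pareto improvements in product markets by \citet{HS23}, and the reduction of signals to pairs appears in \citet{KCW25}. We use both ideas, together with the standard path decomposition of network flows.

\section{A Moral Hazard Model with a General Test}

We begin with a single pool of workers.

\paragraph{The Worker.} A worker privately observes a cost $c>0$, drawn from a distribution function $F$. He either pays $c$ and becomes qualified ($q=1$) or remains unqualified ($q=0$).

\paragraph{The Test.} The employer sees a result drawn from $P_q$, where $P_0$ and $P_1$ are arbitrary probability measures on a common space. Let $P=(P_0+P_1)/2$, and let $\ell\in[0,\infty]$ be the ratio of the densities of $P_1$ and $P_0$ with respect to $P$. We ignore $P$-null sets of results. A result is \textbf{favorable} if $\ell>1$, \textbf{unfavorable} if $\ell<1$, and \textbf{conclusive} if $\ell\in\{0,\infty\}$.

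\paragraph{Payoffs.} If the employer hires, the worker receives $w$ and she receives $Bq-w$, where $B>w>0$. Otherwise neither receives anything. In equilibrium both players best respond, and the employer hires when $\ell=\infty$ and rejects when $\ell=0$, even off the path of play. This is what sequential equilibrium requires in PP.

\paragraph{Hiring Standards.} The \textbf{standard} $t\in[0,1]$ hires on the results with the highest $\ell$, up to total $P$-measure $t$, randomizing over ties. A larger $t$ is more lenient. Let $x(t)$ and $y(t)$ be the probabilities that an unqualified and a qualified worker are hired, and let $\ell(t)$ be the likelihood ratio at the margin. Then $\ell(t)$ is nonincreasing, and almost everywhere $x'=2/(1+\ell)$ and $y'=2-x'$. Put
\[
a=P(\ell=\infty),\qquad \hat t=P(\ell>1),\qquad b=P(\ell>0).
\]
Every equilibrium hiring rule has the same hiring probabilities as a standard in $[a,b]$. On this interval $x$ and $y$ are continuous and strictly increasing, with $x(a)=0$ and $y(b)=1$.

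The \textbf{return} to qualification is
\[
R(t)=w\,[y(t)-x(t)].
\]
It is concave, with $R(0)=R(1)=0$. It rises strictly up to $\hat t$, is constant up to $P(\ell\ge1)$, and falls strictly thereafter. Unless $\ell\equiv1$, it is positive on $(0,1)$. A worker's payoff, $\max\{wx(t),\,wy(t)-c\}$, is strictly increasing on $[a,b]$ whatever his cost.

\subsection{Equilibrium Analysis}

\paragraph{Equilibrium Hiring.} When a fraction $\pi$ of workers is qualified, the employer's payoff from standard $t$ and her maximal payoff are
\[
\Pi(t,\pi)=(B-w)\pi y(t)-w(1-\pi)x(t),\qquad V(\pi)=\max_t\Pi(t,\pi).
\]
The function $V$ is convex and nondecreasing, with $V(0)=0$ and $V(1)=B-w$. She is indifferent about a result with ratio $\ell$ when $\pi$ equals $\beta(\ell)=w/[w+(B-w)\ell]$. Define the \textbf{hiring thresholds}
\[
D^-(t)=\beta(\ell(t-))\ \text{ for }a<t\le b,\qquad D^+(t)=\beta(\ell(t+))\ \text{ for }a\le t<b,
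\]
with $D^-(a)=0$ and $D^+(b)=1$. The graph of her best responses is
\[
\mathcal C=\{(t,\pi): a\le t\le b,\ D^-(t)\le\pi\le D^+(t)\}.
\]
The threshold $D^-$ is left-continuous and positive on $(a,b]$, and $D^+$ is right-continuous and below one on $[a,b)$. If $t<s$ then $D^+(t)\le D^-(s)$, and $D^-(s)\to D^+(t)$ as $s\downarrow t$. Thus $\mathcal C$ is compact and \emph{totally ordered} by the coordinatewise order, which we write $\le$.

A standard $t\in[a,b]$ is a \textbf{corner} if $D^-(t)<D^+(t)$, so that it is optimal over a range of beliefs. Interior corners correspond to gaps in the support of $\ell$. There are at most countably many corners.

\paragraph{Equilibrium Qualification.} Workers qualify when $c<R(t)$ and may do so when $c=R(t)$. Hence $(t,\pi)\in\mathcal C$ is an equilibrium if and only if $F(R(t)-)\le\pi\le F(R(t))$.

\begin{proposition}\label{P:eq}
The set $K(F)=\{(t,\pi)\in\mathcal C:\pi\le F(R(t))\}$ has a greatest element $e(F)=(t,\pi)$, given by
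\[
t=\max\{s\in[a,b]:F(R(s))\ge D^-(s)\},\qquad \pi=\min\{F(R(t)),D^+(t)\}.
\]
It is an equilibrium, and the employer and every worker weakly prefer it to every other equilibrium.
\end{proposition}

All propositions are proved in Appendix \ref{S:proofs}. Like PP, we select this best equilibrium. We call it the pool's \textbf{outcome}.

\section{Market Heterogeneity: Many Groups}

A \textbf{market} consists of groups $g=1,\dots,n$ with shares $\gamma_g>0$ and cost distributions $F_g$. All groups take the same test, and the $F_g$ need not be ordered. Group $g$'s \textbf{supply} of qualification and its average payoff at standard $t$ are
\[
S_g(t)=F_g(R(t)),\qquad u_g(t)=\int\max\{wx(t),\,wy(t)-c\}\,dF_g(c).
\]
With the box, each group is its own pool, with outcome $e_g=(t_g,\pi_g)=e(F_g)$. Under BTB there is one pool, with supply $\bar S=\sum_g\gamma_gS_g$ and outcome $\bar e=(\bar t,\bar\pi)=e(\sum_g\gamma_gF_g)$.

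A \textbf{two-cost market} has two groups and two costs, $0<c_L<w<c_H$. A member of group $g$ has the low cost with probability $p_g$, the group's \textbf{potential}, where $1>p_1>p_2>0$. We write $\bar p=\gamma_1p_1+\gamma_2p_2$.

PP study two-cost markets with a test that reveals $q$ with probability $\phi_q\in(0,1)$ and is otherwise garbled. There $\ell$ takes the values $0$, $(1-\phi_1)/(1-\phi_0)$, and $\infty$. The corners are $a$ and $b$, which PP call conservative and aggressive hiring. Between them both hiring thresholds equal PP's $p_E^*=\beta\big((1-\phi_1)/(1-\phi_0)\big)$.

\section{Banning the Box}

We say that \textbf{workers gain} if no worker is worse off and a positive mass is better off, and that \textbf{workers lose} in the reverse case. The employer's gains and losses are always meant strictly. Each of PP's four effects occurs in this unanimous sense.

\subsection{Markets in Which BTB Harms No One}

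Let $T=\max_gt_g$ be the most lenient standard used with the box.

\begin{proposition}\label{P:market}
In every market $\bar t\le T$. Moreover:
\begin{enumerate}
\item[(a)] If $\bar S(T)<D^-(T)$, BTB strictly harms every member of every group with $t_g=T$.
\item[(b)] If $D^-(T)\le\bar S(T)<D^+(T)$, then $\bar t=T$, and BTB changes the employer's payoff by
\begin{equation}\label{E:gain}
\sum_g\gamma_g\big[\Pi(T,S_g(T))-V(\pi_g)\big].
\end{equation}
\item[(c)] If $\bar S(T)\ge D^+(T)$, then $\bar t=T$, and everyone weakly prefers $\bar e$ to the outcome of any mixture of the groups.
\end{enumerate}
Hence BTB harms no one if and only if (c) holds, or (b) holds and \eqref{E:gain} is nonnegative.
\end{proposition}

PP's Proposition 3 is an instance of (c), and their Proposition 6 is an instance of (b).

\subsection{Tests Under Which Each Effect Can Occur}

For $t\in[a,b]$, let $t'=\max\{s\le b:R(s)\ge R(t)\}$. This is the most lenient standard that rewards qualification at least as well as $t$ does.

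\begin{proposition}\label{P:tests}
Fix any test and any $B>w>0$. There is a market in which, as a result of BTB,
\begin{enumerate}
\item workers and the employer both gain, if and only if there is no $\lambda\in(1,\infty]$ such that $\ell\in\{0,1,\lambda\}$ almost surely;
\item workers and the employer both lose, if and only if there is no $\lambda\in[0,1]$ such that $\ell\in\{\lambda,\infty\}$ almost surely;
\item workers gain and the employer loses, if and only if some corner $t>a$ has $R(t)>0$;
\item the employer gains and workers lose, if and only if some corner $t$ satisfies
\begin{equation}\label{E:four}
(B-w)\,y(t)>V(D^+(t')).
\end{equation}
\end{enumerate}
An effect that occurs in some market occurs in a two-cost market.
\end{proposition}

Table \ref{T:tests} applies the proposition to some familiar tests.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Both & Both & Only workers & Only employer\\
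\textsc{Test} & gain & lose & gain & gains\\
\hline
PP, $\phi_1>\phi_0$ & yes & yes & yes & yes\\
PP, $\phi_1<\phi_0$ & yes & yes & yes & no\\
PP, $\phi_1=\phi_0$ & no & yes & yes & no\\
Informative pass/fail, both errors & yes & yes & yes & yes\\
$q$ plus normal noise & yes & yes & no & no\\
\hline
\end{tabular}
\caption{Which Effects of BTB Are Possible\label{T:tests}}
\end{table}

Part 1 reflects two mechanisms. Suppose first that some unfavorable results are inconclusive. An optimistic employer forgives them, and this lowers the return to qualification. A strong group may then have more workers willing to qualify than equilibrium can accommodate. Pooling it with a weaker group puts them to use.

Suppose instead that favorable results differ in strength. A pessimistic employer rejects the weaker ones, although a promise to accept them would induce investment and be profitable overall. Pooling makes that promise credible. If neither feature is present, the proof shows that the box already gives her as much as she could obtain by committing to any hiring rules.

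\section{Partial Bans}

A regulator can seal some records and leave others open. A \textbf{partial ban} gives each worker one of finitely many labels, with probabilities that depend only on his group. He learns his label before investing, and the employer sees only the label and the test result. Each label is a pool with its own outcome. The box and BTB are special cases.

A policy can dominate the box in three senses.
\begin{itemize}
\item \textbf{Worker by worker:} neither the employer nor any worker, whatever his cost and label, is worse off, and the employer or a positive mass of workers is better off.
\item \textbf{Group by group:} the employer's payoff and each group's average payoff are weakly higher, and one of them is strictly higher.
\item \textbf{Ex ante:} the employer's payoff and the average payoff of all workers are both strictly higher. This is PP's formal definition.
\end{itemize}
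The first implies the second, and the two coincide for a full ban.

\subsection{Improvements That Harm No Individual}

\begin{proposition}\label{P:pairs}
Some partial ban dominates the box worker by worker if and only if there are groups $g$ and $h$ for which one of the following holds:
\begin{enumerate}
\item[(I)] \emph{Unused supply:} $e_h<e_g$ and $S_g(t_g)>\pi_g$.
\item[(II)] \emph{Profitable leniency:} $t_h<t_g$, $\ \pi_g>D^-(t_g)$, and $\Pi(t_g,S_h(t_g))\ge V(\pi_h)$.
\end{enumerate}
In either case, it suffices to give a small fraction of group $h$ the label of group $g$.
\end{proposition}

Neither condition involves the group shares. This strengthens PP's conclusions in their own model. Let $p_1>p_E^*>p_2$. If $\phi_1>c_L/w>\phi_0$, then $S_1(t_1)=p_1>p_E^*=\pi_1$ and $e_2=(a,p_2)$, so (I) holds. If $\phi_0>c_L/w>\phi_1$, then $e_1=(b,p_1)$ and $e_2=(a,0)$, so (I) fails and (II) reduces to $\Pi(b,p_2)\ge0$.

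\begin{corollary}
In PP's model, let $p_1>p_E^*>p_2$ and let the group shares be arbitrary. If $\phi_1>c_L/w>\phi_0$, some partial ban dominates the box worker by worker. If $\phi_0>c_L/w>\phi_1$, one does so if and only if $p_2\ge w(1-\phi_0)/(B-w\phi_0)$.
\end{corollary}

The second case includes markets with $\bar p<p_E^*$, in which PP show that a full ban ends all hiring.

\subsection{Improvements That Harm No Group}

When welfare is averaged, a group that gains under one label can afford to lose under another. A \textbf{sponsorship} consists of a sponsor group $g$, a beneficiary group $h$, and a point $e=(t,\pi)\in\mathcal C$ with $e>e_h$ and $S_g(t)>\pi$. By Proposition \ref{P:eq}, $S_h(t)<\pi$ and $e\le e_g$. A pool containing one unit of $h$ and
\[
r=\frac{\pi-S_h(t)}{S_g(t)-\pi}
\]
units of $g$ has supply exactly $\pi$ at $t$. At $e$, the beneficiaries' gain, the sponsors' loss, and the change in the employer's payoff are
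\begin{gather*}
G=u_h(t)-u_h(t_h)\ge0,\qquad L=r\,[u_g(t_g)-u_g(t)]\ge0,\\
M=V(\pi)-V(\pi_h)-r\,[V(\pi_g)-V(\pi)].
\end{gather*}

A \textbf{chain} is a sequence of $k\ge1$ sponsorships in which each link's beneficiary sponsors the next link, $L_1=0$, and $G_j,L_{j+1}>0$ for $j<k$. Box outcomes fall strictly along a chain, so $k\le n-1$. Give the links weights $m_1=1$ and $m_{j+1}=m_jG_j/L_{j+1}$. Then every group except the last beneficiary breaks even.

\begin{proposition}\label{P:chains}
Some partial ban dominates the box group by group if and only if some chain satisfies
\begin{equation}\label{E:chain}
\sum_{j=1}^km_jM_j\ge0\qquad\text{and}\qquad G_k+\sum_{j=1}^km_jM_j>0.
\end{equation}
Some partial ban dominates the box ex ante if and only if a nonnegative combination of the vectors $(G-L,M)$ of at most two sponsorships is positive in both coordinates.
\end{proposition}

Chains with more than one link can be necessary.

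\begin{example}
Let $B=2$, $w=1$, $P_1=(.1,.4,.4,.1,0)$, and $P_0=(0,.1,.4,.2,.3)$. Three groups have cost $.2$ with probabilities $.9$, $.6$, and $.19$, and otherwise have a cost above $w$. Let $s_j$ be the standard that hires on the first $j$ results. Then $e_1=(s_4,.9)$, $e_2=(s_3,.6)$, and $e_3=(s_1,0)$. There is no unused supply. Condition (II) also fails, since $\Pi(s_4,.6)=.32<.34=V(.6)$ and both $\Pi(s_4,.19)$ and $\Pi(s_3,.19)$ are negative.

Now let group 1 sponsor group 2 at $(s_4,2/3)$, and let group 2 sponsor group 3 at $(s_2,.2)$. Then $G_1=.14$, $M_1=-.02$, $L_2=.01$, and $M_2=.012$. Thus $m_2=14$ and $M_1+m_2M_2=.148$. The box is dominated group by group, but not worker by worker.
\end{example}

\section{BTB and Social Welfare in Smooth Markets}

Condition (I) requires an atom in a cost distribution, and condition (II) requires a corner. Call a market \textbf{smooth} if every $F_g$ is continuous and no corner $t>a$ has $R(t)>0$. Normal test noise with continuous costs is an example.

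In these markets we can also treat \textbf{secret} partial bans, under which a worker knows the label probabilities but not his own label when he invests. Any noisy report on group membership that takes finitely many values and is drawn after investment is of this kind. For secret bans we allow any equilibrium.

\begin{proposition}\label{P:smooth}
In a smooth market, no partial ban, secret or not, dominates the box group by group. Moreover, unless $t_1=\dots=t_n$, BTB strictly harms every member of some group.
\end{proposition}

Dominance in the ex ante sense needs neither atoms nor corners.

\begin{proposition}\label{P:robust}
If the test satisfies the condition in part 1 of Proposition \ref{P:tests}, then BTB dominates the box ex ante on a nonempty open set of two-group markets, where cost distributions carry the topology of weak convergence. This set includes markets with positive continuous cost densities. If the test fails that condition, no partial ban, secret or not, benefits the employer in any market.
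\end{proposition}

In PP's dominance results, both sides gain on average and the advantaged group is unharmed. Propositions \ref{P:smooth} and \ref{P:robust} separate these conclusions: the first extends to smooth markets and the second does not.

\section{Discussion, Extensions, and Conclusions}

\paragraph{Group-Specific Tests.} By Proposition \ref{P:market}, BTB never strictly benefits every group. PP suggest letting the test's accuracy depend on the group. This does not change the conclusion as long as the groups' tests rank results in the same order.

\begin{proposition}\label{P:specific}
Let group $g$ have its own test $(P_0^g,P_1^g)$ on the real line, with a nondecreasing likelihood ratio $\ell_g$. Suppose that, for each $q$, the measures $P_q^g$ have the same null sets. In every equilibrium under BTB, there is a group in which no worker is better off than with the box.
\end{proposition}

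Without a common ranking, everyone can strictly gain.

\begin{example}
Let $B=2$ and $w=1$. Two equal groups have cost $.55$ with probability $1/3$, and otherwise have a cost above $w$. Group 1's test is $P_1=(.6,.3,.1)$ and $P_0=(.1,.2,.7)$. Group 2's test interchanges the first two results. At most a third of workers qualify, so hiring requires $\ell\ge2$. With the box, only a group's best result meets this requirement. The return is at most $.5$, nobody qualifies, and all payoffs are zero.

Under BTB, suppose all low-cost workers qualify. The first two results have pooled likelihood ratio $3$, so the employer hires on both. The return is then $.6$, which confirms the equilibrium. Low-cost workers receive $.35$, high-cost workers receive $.3$, and the employer receives $.1$.
\end{example}

\paragraph{Concluding Thoughts.} Whether a ban can help both sides of some market depends only on the values taken by the test's likelihood ratio. Whether a ban can do so in a given market, without harming anyone, depends on whether a better-treated group can absorb other workers at an unchanged standard.

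We have kept PP's fixed wage and their selection of the best equilibrium. Two questions remain open within that framework. We have no exact criterion for dominance by secret bans in markets that are not smooth. In addition, parts 3 and 4 of Proposition \ref{P:tests} concern unanimous gains and losses among workers, and we have not classified the corresponding effects on average payoffs. Parts 1 and 2 hold under either reading, since their necessity proofs involve only the employer.

\appendix
\section{Proofs}\label{S:proofs}

\begin{proof}[\textbf{Proof of Proposition \ref{P:eq}}]
The set $K(F)$ contains $(a,0)$, and it is closed because $F\circ R$ is upper semicontinuous. Being compact and totally ordered, it has a greatest element $(t,\pi)$, which satisfies the stated formulas.

Suppose $\pi<F(R(t)-)$. Then $\pi<1$, so $\mathcal C$ has larger points arbitrarily close to $(t,\pi)$. Indeed, if $\pi<D^+(t)$ we can raise $\pi$. Otherwise $t<b$, and we can take $(s,D^-(s))$ with $s\downarrow t$. Since $\liminf_{s\to t}F(R(s))\ge F(R(t)-)>\pi$, such points lie in $K(F)$, a contradiction. So $(t,\pi)$ is an equilibrium. Every equilibrium lies in $K(F)$, and all payoffs are nondecreasing along $\mathcal C$.
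\end{proof}

We will use two facts repeatedly.
\begin{enumerate}
\item[(F1)] If $t_g<t\le b$, then $S_g(t)<D^-(t)$. Hence the standard of a mixture of groups is at most the largest box standard among them.
\item[(F2)] If $a\le s_1\le s_2\le b$ and $D^-(s_1)\le\kappa\le D^+(s_2)$, then $(t,\kappa)\in\mathcal C$ for some $t\in[s_1,s_2]$.
\end{enumerate}
The first follows from Proposition \ref{P:eq}. For the second, take the largest $t\le s_2$ with $D^-(t)\le\kappa$.

\begin{proof}[\textbf{Proof of Proposition \ref{P:market}}]
By (F1), every mixture has standard at most $T$. By Proposition \ref{P:eq}, $\bar t=T$ if and only if $\bar S(T)\ge D^-(T)$, which gives (a). In case (b), $\bar\pi=\bar S(T)$, so $V(\bar\pi)=\Pi(T,\bar\pi)=\sum_g\gamma_g\Pi(T,S_g(T))$. In case (c), $\bar e=(T,D^+(T))$, which is the greatest point of $\mathcal C$ with standard at most $T$.
\end{proof}

\begin{lemma}\label{L:two}
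Consider a pool with cost $c_L\in(0,w)$ with probability $p$ and cost $c_H>w$ otherwise. Let $t\in[a,b]$.
\begin{enumerate}
\item[(i)] If $R(t)\ge c_L$ and $D^-(t)\le p<D^+(t)$, the outcome is $(t,p)$.
\item[(ii)] If $R(t)=c_L>R(s)$ for all $s>t$, and $p\ge D^+(t)$, the outcome is $(t,D^+(t))$.
\item[(iii)] If $R(s)<c_L$ for all $s<t$, and $p<D^-(t)$, the outcome is $(a,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Supply is $p$ where $R\ge c_L$ and zero elsewhere, so each stated point is in $K(F)$. In (i), every larger point of $\mathcal C$ has $\pi>p$. In (ii), every larger point has $\pi>0$ and zero supply. In (iii), every larger point has either $\pi>0$ and zero supply, or $\pi\ge D^-(t)>p$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:tests}}]
Each construction specifies $c_L$ and $0<p_2<\bar p<p_1<1$, which determine the shares. The cost $c_L$ is always a positive return $R(s)$ with $s>a$. It is below $w$ because $x(s)>0$.

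\medskip\noindent\textsc{Part 1, Necessity.} Suppose $\ell\in\{0,1,\lambda\}$ with $\lambda>1$, and put $\kappa_g=F_g(R(\hat t))$. No hiring rule, randomized or not, offers a return above $R(\hat t)$. Whatever rule a member of group $g$ expects, he therefore qualifies with probability at most $\kappa_g$, and the employer's expected payoff from him is at most $V(\kappa_g)$. This bound holds under every partial ban, secret or not, and under commitment.

The box attains the bound. If $\kappa_g\ge D^-(\hat t)$, then (F2) gives $(t,\kappa_g)\in\mathcal C$ with $t\in[\hat t,b]$. Since $R$ is constant on that interval, this point lies in $K(F_g)$, and $\pi_g\ge\kappa_g$. If $\kappa_g<D^-(\hat t)$, then $\hat t>a$. So $\lambda<\infty$, $a=0$, and $\kappa_g<\beta(\lambda)$. No result justifies hiring at this belief, and $V(\kappa_g)=0\le V(\pi_g)$.

\medskip\noindent\textsc{Part 1, Sufficiency.} There are two cases.

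\emph{Case A: $P(0<\ell<1)>0$.} Choose $t$ strictly between $P(\ell\ge1)$ and $b$ that is not a corner. Put $\pi^*=D^-(t)=D^+(t)\in(w/B,1)$. Hiring everyone yields $B\pi^*-w$, so $V(\pi^*)>0$. Take $c_L=R(t)$ and $p_2<\pi^*<\bar p<p_1$. By Lemma \ref{L:two}(ii), $e_1=\bar e=(t,\pi^*)$. Since $\pi_2\le p_2<D^-(t)$, we have $t_2<t$, so workers gain. By convexity $V(\pi_2)\le(\pi_2/\pi^*)V(\pi^*)<V(\pi^*)$, so the employer gains.

\emph{Case B: $P(0<\ell<1)=0$, and $\ell$ is not constant on $\{\ell>1\}$.} Then $\hat t>a$. Let $\lambda=\ell(\hat t-)\in[1,\infty)$. Put $t=\hat t$ if $\lambda>1$ and $t=b$ if $\lambda=1$. In both cases
\[
R(t)=R(\hat t)\qquad\text{and}\qquad D^-(\hat t)=D^-(t)=\beta(\lambda)<D^+(t).
\]
All results hired at $t$ have $\ell\ge\lambda$, and a positive measure have $\ell>\lambda$. Hence $\Pi(t,\beta(\lambda))>0$, and we can choose $p_2<\beta(\lambda)$ with $\Pi(t,p_2)>0$. By left-continuity, some $s\in(a,\hat t)$ has $D^-(s)>p_2$. Take $c_L=R(s)<R(t)$ and $\beta(\lambda)<\bar p<p_1<D^+(t)$. Lemma \ref{L:two}(i) and (iii) give $e_1=(t,p_1)$, $\bar e=(t,\bar p)$, and $e_2=(a,0)$. Workers gain, and the employer gains $\gamma_2\Pi(t,p_2)$.

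\medskip\noindent\textsc{Part 2, Necessity.} Suppose $\ell\in\{\lambda,\infty\}$ with $\lambda\le1$. We claim that the qualification rate in $e(F)$ is $\min\{F(R(a)),D^+(a)\}$. If $\lambda=0$, this holds because $a=b$. If $\lambda>0$, then $b=1$, $R$ is nonincreasing on $[a,1]$, and $D^+$ is constant on $[a,1)$. Also $K(F)$ contains no point with $t=1$, since $R(1)=0$. The claim follows. The employer's payoff is therefore $(B-w)y(a)\min\{F(R(a)),D^+(a)\}$. This is concave in $F$, so pooling never hurts her.

\medskip\noindent\textsc{Part 2, Sufficiency.} Suppose first that $\hat t>a$. Note that $0<D^-(\hat t)\le w/B\le D^+(\hat t)$. Take $c_L=R(\hat t)$, $p_1>w/B$, and $p_2<\bar p<D^-(\hat t)$. Then $e_1\ge(\hat t,w/B)$, and $V(w/B)=(B-w)R(\hat t)/B>0$. By Lemma \ref{L:two}(iii), $e_2=\bar e=(a,0)$. Both sides lose.

Suppose next that $\hat t=a$. On $\{\ell<\infty\}$ the ratio is at most one and is not constant. Choose $\lambda\in(0,1)$ with $P(\ell<\lambda)>0$ and $P(\lambda<\ell<\infty)>0$. Put $t=P(\ell>\lambda)\in(a,1)$, $p_1=\beta(\lambda)$, and $c_L=R(t)\le R(a)$. Then $t_1\ge t$ and $\pi_1=p_1>D^+(a)>0$. Take $p_2<\bar p<D^+(a)$. By Lemma \ref{L:two}(i), $e_2=(a,p_2)$ and $\bar e=(a,\bar p)$, so workers lose. The employer's payoff changes by $\gamma_1[\Pi(a,p_1)-V(p_1)]$, which is negative because $a$ is not optimal at $p_1$.

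\medskip\noindent\textsc{Part 3.} If workers gain and the employer loses, then $T>a$ and case (b) of Proposition \ref{P:market} holds. So $T$ is a corner. Also $\bar S(T)\ge D^-(T)>0$, which requires $R(T)>0$.

Conversely, given such a corner $t$, take $c_L=R(t)$ and $p_2<D^-(t)<\bar p<p_1<D^+(t)$. Since $x(t)>0$, we can take $p_2$ small enough that $\Pi(t,p_2)<0$. Then $e_1=(t,p_1)$, $\bar e=(t,\bar p)$, and $t_2<t$. Workers gain, and the employer's payoff changes by $\gamma_2[\Pi(t,p_2)-V(\pi_2)]<0$.

\medskip\noindent\textsc{Part 4, Necessity.} Write $t=\bar t$, so that $t\le t_g$ for all $g$. Since the employer gains, some group $h$ has $\pi_h<\bar\pi$. As $\mathcal C$ is totally ordered, $t_h=t$, and so $t$ is a corner. Next,
\[
\sum_g\gamma_gV(\pi_g)<\Pi(t,\bar\pi)\le\sum_g\gamma_g\Pi(t,S_g(t)).
\]
Some group $g$ therefore has $\Pi(t,S_g(t))>V(\pi_g)\ge\Pi(t,\pi_g)$. In particular $S_g(t)>\pi_g\ge D^-(t)$.

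Put $\kappa=\min\{S_g(t),D^+(t')\}$. By (F2), $(s,\kappa)\in\mathcal C$ for some $s\in[t,t']$. Concavity gives $R(s)\ge R(t)$, so $(s,\kappa)\in K(F_g)$ and $\pi_g\ge\kappa$. As $\pi_g<S_g(t)$, it follows that $\pi_g\ge D^+(t')$. Hence
\[
(B-w)y(t)\ge\Pi(t,S_g(t))>V(\pi_g)\ge V(D^+(t')).
\]

\medskip\noindent\textsc{Part 4, Sufficiency.} Since $V(1)=B-w$, inequality \eqref{E:four} implies $t'<b$. By concavity and the definition of $t'$, the return is strictly decreasing on $[t',1]$ and is below $R(t)$ on $(t',1]$. The left side of \eqref{E:four} is $\Pi(t,1)$, and $D^+$ is right-continuous. We can therefore choose $s\in(t',b)$ and $p_1\in(D^+(s),1)$ with $\Pi(t,p_1)>V(D^+(s))$.

Take $c_L=R(s)$ and $D^-(t)<p_2<\bar p<D^+(t)$. Lemma \ref{L:two} gives $e_1=(s,D^+(s))$, $e_2=(t,p_2)$, and $\bar e=(t,\bar p)$. Workers lose, and the employer gains $\gamma_1[\Pi(t,p_1)-V(D^+(s))]$.
\end{proof}

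\begin{proof}[\textbf{Proof of Proposition \ref{P:pairs}}]
\textsc{Sufficiency.} Pool group $g$ with a small mass $\varepsilon$ of group $h$, and label everyone else by group. By (F1), the new pool's standard is at most $t_g$.

Under (I), its supply at $t_g$ remains above $\pi_g=D^+(t_g)$, so its outcome is $e_g$ and nobody loses. If $t_h<t_g$, the relabeled workers gain. If $t_h=t_g$, then $\pi_h<\pi_g$. The employer then gains, because $S_g(t_g)>0$ implies $y(t_g)>0$, so that $\Pi(t_g,\cdot)$ is strictly increasing.

Suppose (II) holds and (I) does not, so that $S_g(t_g)=\pi_g$. By (F1), the pool's supply at $t_g$ is slightly below $\pi_g$, and so lies in $[D^-(t_g),D^+(t_g)]$. Its standard is $t_g$, and its qualification rate equals its supply. The relabeled workers gain, and the employer's payoff changes by $\varepsilon[\Pi(t_g,S_h(t_g))-V(\pi_h)]\ge0$.

\medskip\noindent\textsc{Necessity.} Suppose that a partial ban dominates worker by worker and that (I) fails for every pair. At each label, compare the employer's payoff with her payoff from the same workers under the box. Either she gains at some label, or she breaks even at every label and workers gain at one of them. Fix such a label, with outcome $(t,\pi)$ and group proportions $\alpha_g$, and consider only the groups present in it. All of them have $t_g\le t$.

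Suppose one has $t_g=t$ and $S_g(t)>\pi_g$. Then $e_g=(t,D^+(t))$ is at least $(t,\pi)$ and at least every $e_h$ present. Since (I) fails, all these $e_h$ equal $e_g$. Nobody gains at the label, a contradiction. So $S_g(t)=\pi_g$ whenever $t_g=t$. Using $\pi\le\sum_g\alpha_gS_g(t)$, we obtain
\[
0\le V(\pi)-\sum_g\alpha_gV(\pi_g)\le\sum_{h:\,t_h<t}\alpha_h\big[\Pi(t,S_h(t))-V(\pi_h)\big].
\]
The last sum is not empty, since someone gains. Choose $h$ whose term is nonnegative. We have $S_h(t)<D^-(t)\le\sum_g\alpha_gS_g(t)$, so some group $g$ has $S_g(t)>D^-(t)$. By (F1), $t_g=t$, and then $\pi_g=S_g(t)>D^-(t)$. This is (II).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:chains}}]
Describe a policy by the changes, relative to the box, in the total payoff of each group and of the employer. The vector of a sponsorship has entry $G$ for the beneficiary, $-L$ for the sponsor, $M$ for the employer, and zero elsewhere.

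\medskip\noindent\textsc{From Sponsorships to Policies.} Take a finite nonnegative combination of sponsorships, scaled down so that it exhausts no group. Create one label for each sponsorship, and label all other workers by group. By Proposition \ref{P:eq}, each new label has an outcome at least as large as its sponsorship's point $e$. The policy's vector is therefore at least the scaled combination.

\medskip\noindent\textsc{From Policies to Sponsorships.} Take a label with group masses $\alpha_g$ and outcome $e=(t,\pi)$. Groups with $e_h<e$ have $S_h(t)<\pi$. Since $\sum_g\alpha_g(S_g(t)-\pi)\ge0$,
\[
\sum_{h:\,e_h<e}\alpha_h(\pi-S_h(t))\le\sum_{g:\,S_g(t)>\pi}\alpha_g(S_g(t)-\pi).
\]
We can thus divide the workers counted on the left into finitely many parts, and match each part with its own portion of a group counted on the right, in the ratio $r$. These are sponsorships at $e$. Every unmatched worker belongs to a group with $e_g\ge e$, so he contributes nonpositively to every coordinate. Summing over labels, the policy's vector is at most a finite nonnegative combination of sponsorship vectors.

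It follows that a dominating policy exists, group by group or ex ante, if and only if a dominating combination does. The ex ante claim now follows from Carath\'eodory's theorem for cones in the plane. A chain satisfying \eqref{E:chain} is a combination that dominates group by group. It remains to extract such a chain from any combination that does so.

\medskip\noindent\textsc{Decomposition into Chains.} Consider positive weights on finitely many sponsorships under which no group's total is negative. We show, by induction on the number of sponsorships, that these weights are a nonnegative combination of chains.

Start with a sponsorship whose sponsor has the greatest box outcome. That group is not a beneficiary of any of the sponsorships, so $L_1=0$. Given link $j$, suppose $G_j>0$ and its beneficiary is the sponsor in one of the sponsorships with $L>0$. Take that sponsorship as link $j+1$. Otherwise stop. Box outcomes fall strictly, so the process ends in a chain.

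Subtract the largest multiple of the chain's weights that leaves all weights nonnegative. This removes at least one sponsorship. Among the groups, only the last beneficiary's total can change. Either $G_k=0$, or that group bears no loss in any of the sponsorships, so its total stays nonnegative. The induction hypothesis applies.

Finally, decompose a dominating combination in this way. If one of its chains has $\sum_jm_jM_j>0$, that chain satisfies \eqref{E:chain}. Otherwise all these sums are zero, because the employer does not lose. Some group then gains, so one of the chains has $G_k>0$.
\end{proof}

\begin{lemma}\label{L:top}
Suppose group $g$ faces a possibly randomized rule that hires unqualified and qualified workers with probabilities $X$ and $Y$, and best responds by qualifying at rate $\rho$. Suppose $X\le x(s)$ for some $s\in[a,b]$ with $D^-(s)\le\rho$. Define $\tau\in[a,s]$ by $x(\tau)=X$. Then $Y\le y(\tau)$, $\ D^-(\tau)\le\rho\le S_g(\tau)$, and $\tau\le t_g$.
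\end{lemma}

\begin{proof}
By the Neyman--Pearson lemma, a likelihood ratio rule maximizes $Y$ given $X$, so $Y\le y(\tau)$. Hence $S_g(\tau)\ge F_g(w(Y-X))\ge\rho\ge D^-(s)\ge D^-(\tau)$. By (F1), $\tau\le t_g$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:smooth}}]
Continuity of $F_g$ gives $\pi_g=S_g(t_g)$. If $t_g>a$, then $\pi_g>0$ and $R(t_g)>0$, so $t_g$ is not a corner and $\pi_g=D^-(t_g)$. When the box standards differ, this and (F1) give $\bar S(T)<D^-(T)$. The last claim follows from Proposition \ref{P:market}(a).

\medskip\noindent\textsc{Labels Known to Workers.} Consider the first link of a chain, with sponsor $g$, beneficiary $h$, and point $(t,\pi)$. Since $L_1=0$, we have $t=t_g$. Then $\pi_g=S_g(t)>\pi\ge D^-(t)$, so $t$ is a corner with $R(t)>0$. Smoothness forces $t=a$. Hence $t_h=a$, $G_1=0$, and $k=1$. Now $(1+r)\pi=\pi_h+r\pi_g$, and $V$ is linear on $[0,D^+(a)]$, so $M_1=0$. No chain satisfies \eqref{E:chain}.

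\medskip\noindent\textsc{Secret Labels.} Fix an equilibrium in which no group's average payoff is below its box payoff. Let $\rho_g$ be group $g$'s qualification rate. Label $j$ carries a belief $\mu_j$, which is the average of the $\rho_g$ over its members, and a standard $s_j$ with $(s_j,\mu_j)\in\mathcal C$. Let $X_g$ and $Y_g$ be the averages of $x(s_j)$ and $y(s_j)$ over group $g$'s labels. We prove by induction on the number of groups that
\begin{equation}\label{E:secret}
X_g\le x(t_g),\qquad Y_g\le y(t_g),\qquad\rho_g\le\pi_g\qquad\text{for all }g.
\end{equation}
This suffices. No worker is then better off, and by convexity the employer's payoff is at most $\sum_g\gamma_gV(\rho_g)\le\sum_g\gamma_gV(\pi_g)$.

Let $\rho=\max_g\rho_g$, let $A$ be the set of groups attaining it, and take $g\in A$. All beliefs are at most $\rho$, so Lemma \ref{L:top} applies with $s=\max_js_j$. If $\tau<t_g$, every member of $g$ would be worse off. So $\tau=t_g$, which gives $X_g=x(t_g)$, $Y_g\le y(t_g)$, and $D^-(t_g)\le\rho\le\pi_g$. This proves \eqref{E:secret} on $A$ and shows that $(t_g,\rho)\in\mathcal C$. If $A$ contains every group, we are done.

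Otherwise $\rho>0$. A fraction $\pi_g>0$ of group $g$ then has cost strictly below $R(t_g)$. These workers would be worse off if $Y_g<y(t_g)$, and no member of $g$ is better off. So $Y_g=y(t_g)$. The average of $\Pi(s_j,\rho)$ over $g$'s labels is therefore $\Pi(t_g,\rho)=V(\rho)$, and each of these standards is optimal at belief $\rho$.

Suppose one of these labels, $j$, also contains a group outside $A$. Then $D^-(s_j)\le\mu_j<\rho\le D^+(s_j)$, so $s_j$ is a corner. We claim that $s_j=a$. If $t_g=a$, this follows from $X_g=0$. If $t_g>a$, then $D^-(t_g)=\rho>D^-(s_j)$, so $s_j<t_g$. Were $s_j>a$, concavity and $R(t_g)>0$ would give $R(s_j)>0$, contrary to smoothness.

Thus every label shared between $A$ and the other groups has standard $a$. Delete the groups in $A$. Beliefs at shared labels fall, so $a$ remains optimal there, and the other surviving labels are unaffected. We obtain an equilibrium of a secret ban in a smaller smooth market, with the same $X_g$, $Y_g$, $\rho_g$, and $e_g$. The induction hypothesis completes the proof.
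\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:robust}}]
The last statement was shown in the necessity proof for part 1 of Proposition \ref{P:tests}. For the first, take the market constructed in Case A or B of that proof, in which BTB dominates ex ante. Consider any sequence of markets converging to it. If $F^\nu\to F$ weakly and $z_\nu\to z$, then
\[
F(z-)\le\liminf_\nu F^\nu(z_\nu)\le\limsup_\nu F^\nu(z_\nu)\le F(z).
\]
By the last inequality, every limit point of group $g$'s box outcomes lies in $K(F_g)$, and so is at most $e_g$.

Let $\bar F=\sum_g\gamma_gF_g$. By the first inequality, any $(s,\pi)\in\mathcal C$ with $\pi<\bar F(R(s)-)$ lies in $K(\bar F^\nu)$ for large $\nu$. Such points approach $\bar e$. In Case A, take $(s,D^-(s))$ with $s\uparrow t$, where $R(s)>c_L$ and $D^-(s)\le\pi^*<\bar p$. In Case B, take $(t,\pi)$ with $\pi\uparrow\bar p$, where $R(t)>c_L$. So every limit point of the outcomes under BTB is at least $\bar e$.

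Payoffs are nondecreasing along $\mathcal C$. They are jointly continuous in the outcome and the market, since a worker's payoff is bounded and uniformly continuous in $(t,c)$. Both strict ex ante gains therefore hold for large $\nu$, and hence on a neighborhood of the market. Distributions with positive continuous densities on $(0,\infty)$ are weakly dense.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:specific}}]
Let $\rho_g$ be the qualification rates under BTB, and put
\[
H_g=\{\theta:\ell_g(\theta)>0\text{ and }\beta(\ell_g(\theta))\le\rho_g\}.
\]
Up to null sets, the groups have the same conclusive results, and all densities are positive at the other results. At an inconclusive result $\theta$, the employer's gain from hiring is a sum over groups of terms with the signs of $\rho_g-\beta(\ell_g(\theta))$. So she hires only on $\bigcup_gH_g$.

Each $H_g$ is an upper set of the real line, so one of them contains the others. Let $g$ be its group. Under $g$'s own test, hiring on $H_g$ is a best response to $\rho_g$. It is thus a standard $s$ with $D^-(s)\le\rho_g$, and an unqualified member of $g$ is hired under BTB with probability at most $x(s)$. Lemma \ref{L:top}, applied with $g$'s test, shows that both of $g$'s hiring probabilities are at most their values with the box.
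\end{proof}

\begin{thebibliography}{99}
\bibitem[Agan and Starr(2018)]{AS18} Agan, A., and S. Starr. 2018. ``Ban the Box, Criminal Records, and Racial Discrimination: A Field Experiment.'' \emph{Quarterly Journal of Economics} 133(1).
\bibitem[Arrow(1973)]{Ar73} Arrow, K. J. 1973. ``The Theory of Discrimination.'' In \emph{Discrimination in Labor Markets}. Princeton University Press.
\bibitem[Bergemann et~al.(2015)]{BBM15} Bergemann, D., B. Brooks, and S. Morris. 2015. ``The Limits of Price Discrimination.'' \emph{American Economic Review} 105(3).
\bibitem[Coate and Loury(1993)]{CL93} Coate, S., and G. C. Loury. 1993. ``Will Affirmative-Action Policies Eliminate Negative Stereotypes?'' \emph{American Economic Review} 83(5).
\bibitem[Cr\'emer(1995)]{Cr95} Cr\'emer, J. 1995. ``Arm's Length Relationships.'' \emph{Quarterly Journal of Economics} 110(2).
\bibitem[Doleac and Hansen(2020)]{DH20} Doleac, J. L., and B. Hansen. 2020. ``The Unintended Consequences of `Ban the Box'.'' \emph{Journal of Labor Economics} 38(2).
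\bibitem[Doval and Smolin(2024)]{DS24} Doval, L., and A. Smolin. 2024. ``Persuasion and Welfare.'' \emph{Journal of Political Economy} 132.
\bibitem[Droege(2019)]{Dr19} Droege, J. 2019. ``First Impression Biases in the Performing Arts: Taste-Based Discrimination and the Value of Blind Auditioning.'' Oxford Economics Discussion Paper 892.
\bibitem[Haghpanah and Siegel(2023)]{HS23} Haghpanah, N., and R. Siegel. 2023. ``Pareto-Improving Segmentation of Multiproduct Markets.'' \emph{Journal of Political Economy} 131.
\bibitem[Jung et~al.(2020)]{Ju20} Jung, C., S. Kannan, C. Lee, M. M. Pai, A. Roth, and R. Vohra. 2020. ``Fair Prediction with Endogenous Behavior.'' arXiv:2002.07147.
\bibitem[Kamenica and Gentzkow(2011)]{KG11} Kamenica, E., and M. Gentzkow. 2011. ``Bayesian Persuasion.'' \emph{American Economic Review} 101(6).
\bibitem[Kolotilin et~al.(2025)]{KCW25} Kolotilin, A., R. Corrao, and A. Wolitzky. 2025. ``Persuasion and Matching: Optimal Productive Transport.'' \emph{Journal of Political Economy} 133.
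\bibitem[Onuchic(2025)]{On25} Onuchic, P. 2025. ``Recent Contributions to Theories of Discrimination.'' arXiv:2205.05994.
\bibitem[Patty and Penn(2023)]{PP23} Patty, J. W., and E. M. Penn. 2023. ``Ban the Box? Information, Incentives, and Statistical Discrimination.'' \emph{Quarterly Journal of Political Science} 18(4): 513--542. arXiv:2208.08348.
\bibitem[Penn(2025)]{Pe25} Penn, E. M. 2025. ``Optimal Classification with Endogenous Behavior.'' arXiv:2504.06127.
\bibitem[Penn and Patty(2025)]{PP25} Penn, E. M., and J. W. Patty. 2025. ``Classification in Equilibrium: Structure of Optimal Decision Rules.'' arXiv:2511.08347.
\bibitem[Phelps(1972)]{Ph72} Phelps, E. S. 1972. ``The Statistical Theory of Racism and Sexism.'' \emph{American Economic Review} 62(4).
\bibitem[Taylor and Yildirim(2011)]{TY11} Taylor, C. R., and H. Yildirim. 2011. ``Subjective Performance and the Value of Blind Evaluation.'' \emph{Review of Economic Studies} 78(2).
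\end{thebibliography}

\end{document}
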